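# Stationarity preservation and the low Mach number limit of nonlinear schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schemes for low Mach number flow are usually designed by a Fourier analysis of the acoustic equations, in the expectation that the outcome carries over to the Euler equations. This paper proves that it does, for explicit, linearly stable schemes with smooth coefficients on Cartesian grids, in any dimension and of any order of accuracy $\ell$. A number $r\in\mathbb N\cup\{\infty\}$ is read off from the evolution matrix, with $r=\infty$ exactly for stationarity preserving schemes. On the convective time scale the relative error for smooth, well-prepared flows of Mach number $\epsilon$ is $\mathcal O(h^\ell+h^r/\epsilon)$, and the second term is sharp. A scheme thus converges uniformly in the Mach number if and only if its linearization is stationarity preserving. The vorticity obeys the same estimate for data that are not well-prepared. It is also shown how to turn stable schemes for linear acoustics into schemes for the Euler equations to which these results apply.

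## 1. Introduction

Numerical methods for the Euler equations

$$\partial_t\rho+\operatorname{div}(\rho\mathbf v)=0,\qquad \partial_t(\rho\mathbf v)+\operatorname{div}(\rho\mathbf v\otimes\mathbf v)+\nabla p=0,\qquad \partial_te+\operatorname{div}((e+p)\mathbf v)=0 \tag{1.1}$$

tend to lose all accuracy on a given grid when the Mach number $\epsilon$ becomes small [GV]. The common approach to this problem is to linearize at a state of rest and to study the resulting scheme for the acoustic equations [De, Ba, JP]. In [Ba] a linear scheme is called *stationarity preserving* if its stationary states discretize all those of the PDE. There this property is characterized by the kernel of a matrix and shown to be equivalent to vorticity preservation. The nonlinear case is left for future work.

Nonlinear schemes built on this principle perform very well [BCRT, ZTR], but their low Mach number behaviour is justified by formal arguments and by experiments. A proof has to overcome a difficulty of time scales. A flow of Mach number $\epsilon$ evolves over $1/\epsilon$ acoustic crossing times, and during this time the nonlinear terms have an effect of order one. The classical convergence theorem of Strang [St] applies for each fixed $\epsilon$, but gives no control of the constants as $\epsilon\to0$.

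Rigorous results are available for particular schemes, e.g. in [FLNNS, HLS, AKL]. The closest earlier work is that of Even-Dar Mandel and Schochet [ES1, ES2]. For certain difference schemes for singular limits they obtain uniform Sobolev bounds and convergence, with a rate of one half in the time step that is uniform in the small parameter. No necessary and sufficient condition for a general nonlinear scheme seems to be known.

The aim of this paper is to establish such a condition. Consider a stable scheme of order $\ell$ on a grid of spacing $h$. Its linearization at rest determines a number $r\ge\ell$, which is infinite if and only if the linearization is stationarity preserving. With $h^\infty:=0$, it is shown that the worst relative error for smooth, well-prepared flows satisfies

$$c\min\left(1,\frac{h^r}{\epsilon}\right)-Ch^\ell\ \le\ \mathrm{err}\ \le\ C\left(h^\ell+\frac{h^r}{\epsilon}\right), \tag{1.2}$$

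the upper bound being valid whenever its right-hand side is small. The scheme therefore converges precisely in the regime $h^r\ll\epsilon$. A stationarity preserving scheme converges at its full order, uniformly in $\epsilon$.

All stability assumptions concern the Fourier symbol at constant states. No entropy inequality and no bound on the numerical solution are assumed. The result holds for any symmetrizable hyperbolic system whose linearization has a kernel of constant dimension. It is restricted to periodic Cartesian grids, to smooth solutions, and to fluctuations of size $\mathcal O(\epsilon)$ in all variables, including the entropy.

The main tool is a refinement of the Lax–Nirenberg inequality [LN]. The classical inequality allows a growth by $1+Ch$ per time step, which amounts to $\exp(C/\epsilon)$ on the convective time scale. Here the factor is improved to $1+C\epsilon h$.

Section 2 introduces the flows, the schemes and the number $r$. Section 3 is devoted to stability, and (1.2) is proved in section 4. Section 5 treats the vorticity of flows that contain strong acoustic waves. Section 6 gives examples and a general construction of stable schemes.

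## 2. Slow flows

### 2.1. Continuous case

Consider, on the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, the $n\times n$ system

$$\partial_tq+\sum_{m=1}^dJ_m(q)\,\partial_mq=0 \tag{2.1}$$

near a constant state $q_*$. The $J_m$ are smooth, and there is a smooth, symmetric, positive definite matrix $H_0(q)$ such that all $H_0J_m$ are symmetric. After a linear change of variables, $\mathbf J\cdot\mathbf k:=\sum_mk_mJ_m(q_*)$ is symmetric. It is assumed that

$$\dim\ker(\mathbf J\cdot\mathbf k)=n_0\quad\text{for all }\mathbf k\ne0,\qquad 0<n_0<n .$$

For the Euler equations $q_*$ is a state of rest, $n=d+2$ and $n_0=d$.

Inserting $q=q_*+\epsilon w$ gives

$$\partial_tw+Aw=\epsilon\,\mathcal N(w),\qquad A:=\mathbf J\cdot\nabla . \tag{2.2}$$

Here $\mathcal N$ is a first order quasilinear operator whose coefficients are smooth in $w$ and $\epsilon$, down to $\epsilon=0$. Time is measured in acoustic units, so the convective time scale is $t\sim1/\epsilon$. The solution operator of (2.2) is denoted by $\mathcal F(t)$.

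The norm of $H^s(\mathbb T^d)$ is denoted by $\|\cdot\|_s$, and all functions of $\mathbf x$ are smooth. Constants may depend on the system, the scheme and the stated bounds, but never on $h$ or $\epsilon$. Both $h$ and $\epsilon$ are assumed small in terms of the same quantities. The following result is standard.

**Theorem 2.1** ([KM], [Ma, Chapter 2]). *Let $s>d/2+2$ be an integer and $R>0$. There are $\tau_0,C>0$ such that for data with $\|w(0)\|_s\le R$ a smooth solution of (2.2) exists for $t\le\tau_0/\epsilon$ and satisfies*

$$\|w(t)\|_s\le C,\qquad\|\partial_tw(t)\|_{s-1}\le C\|\partial_tw(0)\|_{s-1}.$$

*Two such solutions satisfy $\|(w-w')(t)\|_{s'}\le C\|(w-w')(0)\|_{s'}$ for integers $0\le s'\le s-1$.*

**Definition 2.2** (Slow flow). A solution of (2.2) on $[0,\tau/\epsilon]$ is a *slow flow of size $R$* if on this interval $\|w\|_{s_*}\le R$ and $\|\partial_tw\|_{s_*}\le R\epsilon$. The integer $s_*$ is fixed at the end of section 2.3.

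By Theorem 2.1, smooth well-prepared data, i.e. data with $Aw(0)=\mathcal O(\epsilon)$, generate slow flows. A smooth stationary vortex of Mach number $\epsilon$ is a slow flow for every $\tau$.

Let $\Pi(\mathbf k)$ be the orthogonal projector onto $\ker(\mathbf J\cdot\mathbf k)$, with $\Pi(0)=1$. The associated Fourier multiplier is also called $\Pi$. The nonzero eigenvalues of $\mathbf J\cdot\mathbf k$ have modulus at least $c|\mathbf k|$. Therefore

$$\|(1-\Pi)f\|_s\le C\|Af\|_s , \tag{2.3}$$

and a slow flow satisfies $\|(1-\Pi)w\|_{s_*-1}\le C\epsilon$.

### 2.2. Discrete case

The grid points are $hI$, $I\in\mathbb Z^d$, with $2\pi/h\in\mathbb N$. The time levels are $t_j=j\lambda h$ with $\lambda$ fixed. Initial data are given by point values.

**Definition 2.3** (Scheme). A *scheme* with the finite stencil $\mathcal S\subset\mathbb Z^d$, $0\in\mathcal S$, is an update

$$q_I^{j+1}=\Phi\big((q^j_{I+S},\nu^j_{I+S})_{S\in\mathcal S}\big),\qquad \nu:=\epsilon\,\beta\Big(\frac{q-q_*}{\epsilon}\Big). \tag{2.4}$$

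The function $\beta:\mathbb R^n\to\mathbb R$ is smooth, and $\Phi$ is smooth near the point where all its arguments equal $(q_*,0)$. If all states in the stencil equal $q$, then $\Phi=q$ for any values of $\nu$. The scheme has *order* $\ell\ge1$ if, for every fixed $\epsilon$, smooth solutions of (2.1) satisfy (2.4) up to $\mathcal O(h^{\ell+1})$.

The scheme need not depend on $\nu$. This variable is included to allow for a viscosity proportional to the local Mach number with a cut-off, such as $\nu=(\epsilon^2+|\mathbf v|^2)^{1/2}$. Explicit Runge–Kutta methods are of the form (2.4).

Write $z:=(q-q_*,\nu)=\epsilon(w,\beta(w))$. The amplification matrix at the constant state $z$ is

$$G(z,\xi):=\sum_{S}\frac{\partial\Phi}{\partial q_{I+S}}\,e^{\mathrm iS\cdot\xi},\qquad G_*(\xi):=G(0,\xi).$$

**Definition 2.4** (Stability). A scheme is *stable* if there are an open cone $\mathcal C\subset\mathbb R^{n+1}$ containing all points $(w,\beta(w))$, and a Hermitian positive definite matrix $H(z,\xi)$, smooth for $z$ near $0$ and $2\pi$-periodic in $\xi$, such that

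$$G^*HG\le H\qquad\text{for all small }z\in\mathcal C\text{ and all }\xi .$$

If the scheme does not involve $\nu$, one takes $\mathcal C=\mathbb R^{n+1}$. By the Kreiss matrix theorem [RM], the existence of a bounded, uniformly positive $H$ is equivalent to uniform power boundedness of $G$. The only further requirement here is that $H$ be smooth.

It is convenient to run the scheme on all translates of the grid at once. The numerical solution $w^j=(q^j-q_*)/\epsilon$ then is a smooth function on $\mathbb T^d$, and its restriction to the grid is the actual numerical solution.

Let $T_Sf:=f(\cdot+hS)$, and let $G_*(hD)$ denote the Fourier multiplier $G_*(h\mathbf k)$. Since constants are preserved, Taylor's formula with integral remainder brings (2.4) into the form $w^{j+1}=\Psi(w^j)$ with

$$\Psi(w)=w+\sum_SB_S[w]\,(T_S-1)w,\qquad B_S[w]=B_S^0+\epsilon\,b_S[w]. \tag{2.5}$$

The matrices $B^0_S$ are constant, and $b_S[w]$ is a smooth function of $\epsilon$ and of the values of $w$ on the stencil. For constant $w$ one has $1+\sum_SB_S[w](e^{\mathrm iS\cdot\xi}-1)=G(z,\xi)$. Consequently

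$$\Psi(w)=G_*(hD)w+\epsilon\,\mathcal N_h(w),\qquad\mathcal N_h(w):=\sum_Sb_S[w](T_S-1)w .$$

For $s>d/2$ and on bounded subsets of $H^{s+1}$,

$$\|\mathcal N_h(w)-\mathcal N_h(w')\|_s\le Ch\|w-w'\|_{s+1},\qquad \mathcal N_h(0)=0. \tag{2.6}$$

**Lemma 2.5** (Truncation error). *The matrix $\mathcal T(\xi):=G_*(\xi)-\exp(-\mathrm i\lambda\mathbf J\cdot\xi)$ satisfies $|\mathcal T(\xi)|\le C|\xi|^{\ell+1}$. If $s>d/2+2$ and $\|w\|_{s+\ell+2}\le R$, then*

$$\|\Psi(w)-\mathcal F(\lambda h)w-\mathcal T(hD)w\|_s\le C\epsilon h^{\ell+1}.$$

*Proof.* Regard $h$ as a continuous parameter. By Duhamel's formula,

$$\Psi(w)-\mathcal F(\lambda h)w=\mathcal T(hD)w+\epsilon F(h),\qquad F(h):=\mathcal N_h(w)-\int_0^{\lambda h}e^{-(\lambda h-t)A}\mathcal N(\mathcal F(t)w)\,\mathrm dt .$$

Each derivative with respect to $h$ costs one spatial derivative, because time derivatives can be expressed through (2.2). Hence the derivatives of $F$ up to order $\ell+1$ are bounded in $H^s$, uniformly in $\epsilon$.

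For every $\epsilon>0$ the derivatives of $\mathcal T(hD)w+\epsilon F(h)$ up to order $\ell$ vanish at $h=0$, since the scheme has order $\ell$. Letting $\epsilon\to0$ shows the same for $\mathcal T(hD)w$ alone. Choosing plane waves for $w$ gives the first claim. It follows that these derivatives also vanish for $F$, and Taylor's formula gives $\|F(h)\|_s\le Ch^{\ell+1}$. ∎

### 2.3. The order of stationarity preservation

The *evolution matrix* of the scheme is

$$\mathcal E(\xi):=\frac{1-G_*(\xi)}{\mathrm i\lambda}=\mathbf J\cdot\xi+\mathcal O(|\xi|^2).$$

For forward Euler time stepping this is, up to the factor $h$, the matrix introduced in [Ba].

**Definition 2.6.** The scheme is *stationarity preserving* if $\dim\ker\mathcal E(\xi)=n_0$ for all small $\xi\ne0$. Its *order of stationarity preservation* $r$ is defined as follows: the lowest degree that occurs in the Taylor series at $\xi=0$ of the minors of $\mathcal E$ of size $n-n_0+1$ is $(n-n_0+1)+r$. If all these minors vanish identically, then $r:=\infty$.

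The first condition is that of [Ba], except that no restriction is placed on additional stationary modes at the grid scale. For the Euler equations the minors in question are of size $3$.

Let $\sigma_1(\xi)\le\dots\le\sigma_n(\xi)$ be the singular values of $\mathcal E(\xi)$.

**Lemma 2.7.**

*i) One has $r\ge\ell$, and $r=\infty$ if and only if the scheme is stationarity preserving.*

*ii) If $r<\infty$, there is $\mathbf k_0\in\mathbb Z^d\setminus\{0\}$ with $\sigma_{n_0}(h\mathbf k_0)\ge ch^{r+1}$ for small $h$.*

*iii) There are Fourier multipliers $X,X'$, depending on $h$ and mapping real functions to real functions, such that for all $\mathbf k\in\mathbb Z^d$*

$$|X|+|X'|\le C|h\mathbf k|^\ell,\qquad|\mathcal E(h\mathbf k)(\Pi+X)|+|(\Pi+X')\mathcal E(h\mathbf k)|\le C|h\mathbf k|^{r+1}. \tag{2.7}$$

*For $r=\infty$ the last bound is to be read as zero.*

*Proof.* The projector $\Pi$ is invariant under left and right multiplication by $\exp(-\mathrm i\lambda\mathbf J\cdot\xi)$. Therefore

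$$\mathcal T\Pi=-\mathrm i\lambda\,\mathcal E\Pi,\qquad\Pi\mathcal T=-\mathrm i\lambda\,\Pi\mathcal E. \tag{2.8}$$

By Lemma 2.5, $\mathcal E\Pi$ and $\Pi\mathcal E$ are $\mathcal O(|\xi|^{\ell+1})$, and thus so is $\sigma_{n_0}$. Since $\mathcal E=\mathbf J\cdot\xi+\mathcal O(|\xi|^2)$, there is $\xi_0>0$ such that for $0<|\xi|\le\xi_0$ the values $\sigma_{n_0+1},\dots,\sigma_n$ are comparable to $|\xi|$ and larger than $\sigma_{n_0}$.

The largest minor of size $n-n_0+1$ is comparable to the product $\sigma_{n_0}\cdots\sigma_n$, hence to $\sigma_{n_0}|\xi|^{n-n_0}$. As the minors are analytic, this proves i), together with the bound $\sigma_{n_0}\le C|\xi|^{r+1}$. For ii), choose $\mathbf k_0$ outside the zero set of one of the nonzero Taylor terms of lowest degree.

For $0<|h\mathbf k|\le\xi_0$ let $P$ and $P'$ be the orthogonal projectors onto the spans of the right and of the left singular vectors that belong to $\sigma_1,\dots,\sigma_{n_0}$. Set

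$$X:=(P-1)\Pi,\qquad X':=\Pi(P'-1).$$

Then $|X|\le|\mathcal E\Pi|/\sigma_{n_0+1}\le C|h\mathbf k|^\ell$ and $|\mathcal E(\Pi+X)|\le|\mathcal EP|=\sigma_{n_0}$. The same argument applies to $X'$. For $|h\mathbf k|>\xi_0$ set $X=X'=-\Pi$, and for $\mathbf k=0$ set $X=X'=0$. Real functions are mapped to real functions because $\mathcal E(-\xi)=-\overline{\mathcal E(\xi)}$. ∎

For $r=\infty$, the operator $\Pi+X$ produces discrete stationary states of the linearized scheme, and $\Pi+X'$ produces its discrete constants of motion. These are the right and left null vectors of [Ba].

From now on $s_*:=2d+10+\ell+r$, where $r$ is omitted if it is infinite.

## 3. Stability on the convective time scale

### 3.1. A Lax–Nirenberg inequality for small amplitudes

Let $a(z,\xi)=\sum_{S\in\mathbb Z^d}a_S(z)e^{\mathrm iS\cdot\xi}$ be a smooth matrix function. Given a function $z(\mathbf x)$, define

$$a(z,hD)u:=\sum_Sa_S(z(\mathbf x))\,T_Su .$$

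The coefficients $a_S$ and their derivatives decay rapidly in $S$, so all sums over $S$ below converge.

For $a\ge0$ the theorem of [LN] bounds the real part of this operator from below by $-Ch$. The next result gains the amplitude of $z$ as an additional factor. Its proof combines a standard quadratic partition of unity with Glaeser's inequality for nonnegative functions [Gl].

**Theorem 3.1.** *Let $a(z,\xi)$ be Hermitian, smooth for $z$ near $0$, and nonnegative for all small $z$ in a cone $\mathcal C$. Let $c>0$. Suppose that $\|z\|_{C^{d+3}(\mathbb T^d)}\le\gamma$, and that for every $\mathbf x$ the closed ball of radius $c\gamma$ about $z(\mathbf x)$ lies in $\mathcal C$. If $\gamma$ and $h$ are small, then*

$$\operatorname{Re}\langle a(z,hD)u,u\rangle\ge-C\gamma h\|u\|_0^2 ,$$

*where $C$ depends only on $a$, $c$ and $d$.*

*Proof.* In steps i)–iii) it is assumed that $\gamma\ge\Lambda h$, with a constant $\Lambda\ge1$ to be chosen in step iii). Put

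$$L:=(h/\gamma)^{1/2}\le1,\qquad\delta:=\gamma L=h/L=(\gamma h)^{1/2}.$$

i) *Localization.* Take a smooth real function $\chi$, supported in the unit ball, with $\int\chi^2=1$. Let $\chi_{\mathbf y}(\mathbf x):=L^{-d/2}\chi((\mathbf x-\mathbf y)/L)$, regarded as a function on the torus. Then

$$\int\chi_{\mathbf y}\,T_S\chi_{\mathbf y}\,\mathrm d\mathbf y=1-\frac12\int(T_S\chi_{\mathbf y}-\chi_{\mathbf y})^2\,\mathrm d\mathbf y=1+\mathcal O(\delta^2|S|^2).$$

Therefore

$$\langle a(z,hD)u,u\rangle=\int\langle a(z,hD)\chi_{\mathbf y}u,\chi_{\mathbf y}u\rangle\,\mathrm d\mathbf y+\mathcal O(\delta^2)\|u\|_0^2 .$$

As $\int\|\chi_{\mathbf y}u\|_0^2\,\mathrm d\mathbf y=\|u\|_0^2$, it suffices to prove the claim for functions $u$ supported in a ball $B(\mathbf y,L)$.

ii) *Freezing the coefficients.* Let $\tilde\chi$ be smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$. Define

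$$g(\mathbf x):=\tilde\chi\Big(\frac{\mathbf x-\mathbf y}{L}\Big)\,\frac{z(\mathbf x)-z(\mathbf y)}{\delta}.$$

As a function of $(\mathbf x-\mathbf y)/L$ it is bounded in $C^{d+3}$. Hence $|\hat g(\mathbf k')|\le CL^d(1+L|\mathbf k'|)^{-d-3}$, and

$$\sum_{\mathbf k'}|\hat g(\mathbf k')|\,(1+L^2|\mathbf k'|^2)\le C. \tag{3.1}$$

Put $b(\xi):=a(z(\mathbf y),\xi)$, $b_i(\xi):=\partial_{z_i}a(z(\mathbf y),\xi)$ and $Q:=\langle b(hD)u,u\rangle\ge0$. On the support of $u$ one has $z=z(\mathbf y)+\delta g$. Taylor's formula gives

$$\langle a(z,hD)u,u\rangle=Q+\delta\sum_i\langle g_i\,b_i(hD)u,u\rangle+\mathcal O(\delta^2)\|u\|_0^2. \tag{3.2}$$

iii) *The linear term.* Let $0<\mu\le c\gamma$. Expand the nonnegative matrices $a(z(\mathbf y)\pm\mu e_i,\xi)$ and $b(\xi-\zeta)$ to second order. This yields $\pm\mu b_i\le b+C\mu^2$ and $\zeta\cdot\nabla b\le b+C|\zeta|^2$. The second inequality implies

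$$b(\xi)\le2b(\xi+\zeta)+C|\zeta|^2\qquad\text{for all }\xi,\zeta.$$

If Hermitian matrices satisfy $\pm B\le B'$, then $2|\langle Bv,v'\rangle|\le\langle B'v,v\rangle+\langle B'v',v'\rangle$. Applied to the present matrices, this gives

$$2\mu|\langle b_i(\xi)v,v'\rangle|\le\langle b(\xi)v,v\rangle+2\langle b(\xi+\zeta)v',v'\rangle+C(\mu^2+|\zeta|^2)(|v|^2+|v'|^2).$$

Take $\xi=h\mathbf k$, $\zeta=h\mathbf k'$, $v=\hat u(\mathbf k)$ and $v'=\hat u(\mathbf k+\mathbf k')$, and sum over $\mathbf k$. With Parseval's identity and $h=\delta L$ one obtains

$$\mu\,|\langle e^{\mathrm i\mathbf k'\cdot\mathbf x}b_i(hD)u,u\rangle|\le\tfrac32Q+C(\mu^2+\delta^2L^2|\mathbf k'|^2)\|u\|_0^2 .$$

By (3.1), the middle term in (3.2) is thus at most

$$C_1\frac\delta\mu\Big(Q+(\mu^2+\delta^2)\|u\|_0^2\Big)$$

in modulus, with $C_1$ independent of $\Lambda$ and $\mu$. Choose $\mu:=C_1\delta$. Since $\delta\le\gamma\Lambda^{-1/2}$, this is admissible once $\Lambda\ge(C_1/c)^2$. The term $Q$ then cancels, and the real part of (3.2) is at least $-C\delta^2\|u\|_0^2$, as claimed.

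iv) *The case $\gamma<\Lambda h$.* Put $\theta:=\gamma/(\Lambda h)<1$. By Taylor's formula,

$$a(z,hD)=(1-\theta)\,a(0,hD)+\theta\,a(z/\theta,hD)+\mathcal O(\gamma^2/\theta)$$

in the operator norm of $L^2$, and $\gamma^2/\theta=\Lambda\gamma h$. The first operator on the right is a nonnegative Fourier multiplier, because $0$ lies in the closure of $\mathcal C$. As $\mathcal C$ is a cone, $z/\theta$ satisfies the assumptions with $\gamma$ replaced by $\Lambda h$. By steps i)–iii) the second term is bounded below by $-\theta\,C\Lambda h^2=-C\gamma h$. ∎

### 3.2. Nonlinear stability

**Theorem 3.2.** *Let the scheme be stable and let $s\ge2d+4$ be an integer. There is $K\ge1$ such that for every $R$ the following holds with a constant $C=C(R)$. Suppose that for $j<N$*

$$w^{j+1}=\Psi(w^j),\qquad\tilde w^{j+1}=\Psi(\tilde w^j)-\varrho^j,\qquad\|w^j\|_s\le R,\qquad\|\tilde w^j\|_{s+1}\le R.$$

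*Then*

$$\|w^N-\tilde w^N\|_s\le Ke^{C\epsilon t_N}\Big(\|w^0-\tilde w^0\|_s+\sum_{j<N}\|\varrho^j\|_s\Big).$$

*Proof.* Let $z^j:=\epsilon(w^j,\beta(w^j))$. For $j<N$ this function is $\mathcal O(\epsilon)$ in $C^{d+3}$, by Sobolev embedding. By compactness it keeps a distance $c\epsilon$ from the complement of $\mathcal C$. Define

$$|u|_j^2:=\operatorname{Re}\langle H(z^j,hD)u,u\rangle .$$

One has $H(z^j,hD)=H(0,hD)+\mathcal O(\epsilon)$. For small $\epsilon$, therefore, $|\cdot|_j$ is a norm equivalent to $\|\cdot\|_0$, with constants independent of $R$. By (2.5), $z^{j+1}-z^j=\mathcal O(\epsilon h)$ uniformly in $\mathbf x$, and so

$$|u|_{j+1}\le(1+C\epsilon h)|u|_j. \tag{3.3}$$

Commuting a shift $T_S$ with a smooth function of $z^j$ produces an operator of norm $\mathcal O(\epsilon h|S|)$. Hence

$$G(z^j,hD)^*H(z^j,hD)\,G(z^j,hD)=(G^*HG)(z^j,hD)+\mathcal O(\epsilon h).$$

Theorem 3.1 with $a=H-G^*HG$ now gives

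$$|G(z^j,hD)u|_j\le(1+C\epsilon h)|u|_j. \tag{3.4}$$

By (2.5), the difference $e^j:=w^j-\tilde w^j$ satisfies

$$e^{j+1}=e^j+\sum_SB_S[w^j](T_S-1)e^j+\epsilon\sum_S\big(b_S[w^j]-b_S[\tilde w^j]\big)(T_S-1)\tilde w^j+\varrho^j .$$

The second sum, with its factor $\epsilon$, is $\mathcal O(\epsilon h\|e^j\|_s)$ in $H^s$. Apply $\partial^\alpha$ with $|\alpha|\le s$. By the usual commutator estimate, moving $\partial^\alpha$ past $B_S[w^j]$ causes an error in $L^2$ of at most

$$C\|\nabla B_S[w^j]\|_{s-1}\,\|(T_S-1)e^j\|_{s-1}\le C\epsilon h\|e^j\|_s .$$

Replacing all stencil values in $B_S[w^j](\mathbf x)$ by $w^j(\mathbf x)$ changes this matrix by $\mathcal O(\epsilon h)$. Altogether,

$$\partial^\alpha e^{j+1}=G(z^j,hD)\,\partial^\alpha e^j+\partial^\alpha\varrho^j+\mathcal O(\epsilon h\|e^j\|_s)\quad\text{in }L^2 .$$

By (3.3) and (3.4), the quantity $Y_j:=(\sum_{|\alpha|\le s}|\partial^\alpha e^j|_j^2)^{1/2}$ obeys

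$$Y_{j+1}\le(1+C\epsilon h)Y_j+K'\|\varrho^j\|_s ,$$

with $K'$ independent of $R$. Iterating this inequality proves the theorem. ∎

**Corollary 3.3.** *For every $R$ there is $\tau_0>0$ such that $\|w^0\|_s\le R$ implies $\|w^j\|_s\le2KR$ for $t_j\le\tau_0/\epsilon$.*

*Proof.* Take $\tilde w^j=0$, choose $\tau_0$ with $e^{C(2KR)\tau_0}\le2$, and use induction on $j$. ∎

## 4. Convergence in the low Mach number limit

In this section and the next, the scheme is stable and of order $\ell$, and $s=2d+4$. The error relative to the amplitude of the flow is

$$\mathrm{err}:=\frac1\epsilon\,\max_{t_j\le\tau/\epsilon}\ \max_I\,\big|q_I^j-q(t_j,hI)\big| .$$

### 4.1. Upper bound

**Theorem 4.1** (Convergence). *For all $R$ and $\tau$ there are $C,c_0>0$ with the following property. If $h$, $\epsilon$ and $h^r/\epsilon$ are at most $c_0$, then for every slow flow of size $R$ on $[0,\tau/\epsilon]$ the numerical solution exists on this interval, and*

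$$\mathrm{err}\le C\Big(h^\ell+\frac{h^r}{\epsilon}\Big).$$

*Proof.* As in [St], the numerical solution is compared with a corrected exact solution. Here it is

$$\tilde w^j:=w(t_j)+Xw(t_j).$$

By (2.7), $Xw=\mathcal O(h^\ell)$ in $H^{s+1}$. The residual $\varrho^j=\Psi(\tilde w^j)-\tilde w^{j+1}$ equals, with $w=w(t_j)$,

$$\big(\Psi(w)-w(t_{j+1})\big)+(G_*-1)Xw+\epsilon\big(\mathcal N_h(w+Xw)-\mathcal N_h(w)\big)-X\big(w(t_{j+1})-w\big).$$

The third term is $\mathcal O(\epsilon h^{\ell+1})$ in $H^s$ by (2.6). So is the fourth, because $\partial_tw=\mathcal O(\epsilon)$. By Lemma 2.5 the first term is $\mathcal Tw+\mathcal O(\epsilon h^{\ell+1})$. Since $(1-\Pi)w=\mathcal O(\epsilon)$, one may replace $\mathcal Tw$ by $\mathcal T\Pi w$ at the same cost. With (2.8) this gives

$$\varrho^j=-\mathrm i\lambda\,\mathcal E(hD)(\Pi+X)w(t_j)+\mathcal O(\epsilon h^{\ell+1})\quad\text{in }H^s. \tag{4.1}$$

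By (2.7), $\|\varrho^j\|_s\le C(h^{r+1}+\epsilon h^{\ell+1})$. There are at most $\tau/(\lambda\epsilon h)$ time steps. As long as $\|w^j\|_s\le R+1$ at all previous steps, Theorem 3.2 therefore yields

$$\|w^N-w(t_N)\|_s\le C(h^\ell+h^r/\epsilon).$$

For small $c_0$ the right-hand side is at most $1$. The bound $\|w^N\|_s\le R+1$ thus propagates by induction, and Sobolev embedding completes the proof. ∎

### 4.2. Lower bound

**Theorem 4.2** (Sharpness). *Let $r<\infty$. There are $\tau,c,C>0$ and $n_0$ trigonometric polynomials, all independent of $h$ and $\epsilon$, with the following properties. Taken as initial data, they generate slow flows of bounded size on $[0,\tau/\epsilon]$. For all small $h$ and $\epsilon$, at least one of these flows has*

$$\mathrm{err}\ge c\min\Big(1,\frac{h^r}{\epsilon}\Big)-Ch^\ell .$$

*Proof.* Take $\mathbf k_0$ from Lemma 2.7 and a real orthonormal basis $v_1,\dots,v_{n_0}$ of $\ker(\mathbf J\cdot\mathbf k_0)$. The data are $w(0)=2v_i\cos(\mathbf k_0\cdot\mathbf x)$. They satisfy $Aw(0)=0$. For small $\tau$ they generate slow flows by Theorem 2.1, and the numerical solutions are bounded in $H^{s_*}$ by Corollary 3.3.

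Let $\sigma:=\sigma_{n_0}(h\mathbf k_0)$, and let $\varphi,\psi$ be corresponding unit singular vectors:

$$\mathcal E(h\mathbf k_0)\psi=\sigma\varphi,\qquad\varphi^*\mathcal E(h\mathbf k_0)=\sigma\psi^* .$$

Then $(\mathbf J\cdot h\mathbf k_0)\psi=\mathcal O(h^2)$, and so $(1-\Pi(\mathbf k_0))\psi=\mathcal O(h)$. Hence one of the $v_i$, called $v$ from now on, satisfies $|\psi^*v|\ge2c_1$ with $c_1:=1/(4\sqrt{n_0})$.

For this flow let $e^j:=w^j-\tilde w^j$, with $\tilde w^j$ as above, and put $\eta:=\max_j\|e^j\|_0$. Equation (4.1) needs no smallness of $h^r/\epsilon$. It gives

$$e^{j+1}-e^j=-\mathrm i\lambda\,\mathcal E(hD)\big(e^j+(\Pi+X)w(t_j)\big)+\epsilon\big(\mathcal N_h(w^j)-\mathcal N_h(\tilde w^j)\big)+\mathcal O(\epsilon h^{\ell+1}).$$

Consider the Fourier coefficient at $\mathbf k_0$ of

$$\mathcal N_h(w^j)-\mathcal N_h(\tilde w^j)=\sum_Sb_S[w^j](T_S-1)e^j+\sum_S\big(b_S[w^j]-b_S[\tilde w^j]\big)(T_S-1)\tilde w^j .$$

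It is $\mathcal O(h\eta)$. For the second sum this is immediate. In the first sum, move $T_S-1$ onto the Lipschitz function $e^{-\mathrm i\mathbf k_0\cdot\mathbf x}b_S[w^j]$.

The coefficient of $(\Pi+X)w(t_j)$ at $\mathbf k_0$ is $v+\mathcal O(\tau+h^\ell)$. Thus $y_j:=\varphi^*\hat e^j(\mathbf k_0)$ satisfies

$$y_{j+1}-y_j=-\mathrm i\lambda\sigma\big(\psi^*v+\mathcal O(\eta+\tau+h^\ell)\big)+\mathcal O\big(\epsilon h(\eta+h^\ell)\big).$$

Fix small constants $\tau$ and $c_2$ such that the first $\mathcal O$-term is at most $c_1$ in modulus whenever $\eta\le c_2$ and $h$ is small. If $\eta\le c_2$, summation over all $N=\lfloor\tau/(\lambda\epsilon h)\rfloor$ steps gives

$$N\lambda\sigma c_1\le C(\eta+h^\ell).$$

By Lemma 2.7 the left-hand side is at least $ch^r/\epsilon$. Whether or not $\eta\le c_2$, it follows that $\eta\ge c\min(1,h^r/\epsilon)-Ch^\ell$.

Finally, $w^j-w(t_j)$ is bounded in $C^\ell$. Local polynomial interpolation from the grid shows that its maximum over the torus is at most $C(\mathrm{err}+h^\ell)$. Hence $\eta\le C(\mathrm{err}+h^\ell)$. ∎

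For the Euler equations, the data in this proof can be chosen as shear layers and entropy waves at constant pressure.

**Corollary 4.3** (Equivalence). *Along a sequence $(h,\epsilon)\to(0,0)$, a stable scheme converges for all slow flows of bounded size if and only if $h^r/\epsilon\to0$. It converges uniformly for small Mach numbers if and only if it is stationarity preserving, and in that case $\mathrm{err}\le Ch^\ell$.*

In particular, a stable, stationarity preserving scheme keeps every smooth stationary vortex of small Mach number to within $\mathcal O(h^\ell)$ for any fixed number of revolutions. The constant does not depend on the Mach number.

*Remark.* The necessity of stationarity preservation requires neither smoothness nor stability. Suppose that $\Phi$ does not involve $\nu$ and is merely differentiable at $q_*$, as is the case for the Roe scheme. Suppose also that its linearization is consistent and has $r<\infty$. Take the data used above, fix $h$ and $j$, and let $\epsilon\to0$. The Fourier coefficient of the numerical solution at $\mathbf k_0$ tends to $G_*^jv$, with $G_*=G_*(h\mathbf k_0)$, and that of the exact solution tends to $v$. If $|G_*^jv-v|\le c_1$ held for all $j$, then

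$$\varphi^*(G_*^{j+1}-G_*^j)v=-\mathrm i\lambda\sigma\,\psi^*G_*^jv$$

would make $\varphi^*G_*^jv$ grow linearly in $j$, a contradiction. Hence $\liminf_{\epsilon\to0}\mathrm{err}\ge c_1$ on every sufficiently fine grid.

## 5. Vorticity in the presence of acoustic waves

If the data are not well-prepared, the flow contains acoustic waves of amplitude $\epsilon$. These accumulate a relative error of order $h^\ell/\epsilon$ and are in general lost when $\epsilon\ll h^\ell$. For the Euler equations this loss does not affect the vorticity.

Consider (1.1) with a smooth equation of state, in units such that the density and the sound speed at rest equal $1$. Write the pressure as $p_*+\epsilon\pi$, the velocity as $\epsilon\mathbf u$, and the deviation of the entropy from its value at rest as $\epsilon\eta$. Then

$$\begin{aligned}\partial_t\pi+\operatorname{div}\mathbf u&=\mathcal O(\epsilon),\\ \partial_t\mathbf u+\nabla\pi&=-\epsilon\big(\mathbf u\cdot\nabla\mathbf u+(\alpha_1\pi+\alpha_2\eta)\nabla\pi\big)+\epsilon^2g(\pi,\eta,\epsilon)\nabla\pi,\\ \partial_t\eta&=-\epsilon\,\mathbf u\cdot\nabla\eta ,\end{aligned} \tag{5.1}$$

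with constants $\alpha_1,\alpha_2$ and a smooth function $g$. Here $\Pi(\pi,\mathbf u,\eta)=(\bar\pi,\mathbb P\mathbf u,\eta)$, where $\bar\pi$ is the mean of $\pi$ and $\mathbb P$ is the projector onto divergence-free fields.

The scheme may be formulated in other variables, e.g. the conservative ones. After a linear change of these variables, $(\pi,\mathbf u,\eta)$ differs from $w$ by $\epsilon$ times a smooth function of $(w,\epsilon)$.

**Theorem 5.1.** *For every $R$ there are $\tau,C>0$ such that for all data with $\|w(0)\|_{s_*}\le R$, and all $t_j\le\tau/\epsilon$,*

$$\|\mathbb P\mathbf u^j-\mathbb P\mathbf u(t_j)\|_s+\|\eta^j-\eta(t_j)\|_s\le C\Theta,\qquad\Theta:=h^\ell+\frac{h^r}{\epsilon}.$$

*In particular, any difference approximation of the curl of order $\ell$, applied to $\mathbf u^j$, differs from $\nabla\times\mathbf u(t_j)$ by at most $C\Theta$ at all grid points.*

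*Proof.* The exact and the numerical solution are bounded in $H^{s_*}$ for $t\le\tau/\epsilon$, by Theorem 2.1 and Corollary 3.3. Extend the numerical solution to all times by $\mathcal F(t-t_j)w^j$ for $t_j\le t<t_{j+1}$. Call its primitive variables $(\pi^h,\mathbf u^h,\eta^h)$, and let $e$ be their difference from the exact ones.

The extension solves (5.1) between the time levels. By Lemma 2.5, its jump at $t_{j+1}$ is

$$d^j=\mathcal T(hD)w^j+\mathcal O(\epsilon h^{\ell+1})\quad\text{in }H^{s+3}.$$

The passage to primitive variables only affects the remainder. Let $\mathcal D(t)$ be the sum of all jumps up to time $t$.

i) *Crude bounds.* Apply Theorem 3.2 in $H^{s+3}$ with $\tilde w^j=w(t_j)$, whose residual is $\mathcal O(h^{\ell+1})$. Use Theorem 2.1 between the time levels. This gives

$$\|e\|_{s+3}+\|\mathcal D\|_{s+3}\le Ch^\ell/\epsilon. \tag{5.2}$$

ii) *The slow part of the jumps.* By (2.8) and (2.7), in $H^{s+1}$,

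$$\Pi d^j=\mathrm i\lambda X'\mathcal E(hD)w^j+\mathcal O(h^{r+1}+\epsilon h^{\ell+1}).$$

Moreover, $\mathrm i\lambda\,\mathcal E(hD)w^j=w^j-w^{j+1}+\epsilon\mathcal N_h(w^j)$, and $\epsilon X'\mathcal N_h(w^j)=\mathcal O(\epsilon h^{\ell+1})$. The sum over $j$ therefore telescopes:

$$\|\Pi\mathcal D(t)\|_{s+1}\le\|X'(w^0-w^N)\|_{s+1}+C\Theta\le C\Theta,\qquad t_N\le t<t_{N+1}. \tag{5.3}$$

iii) *The fast part of the error.* Subtract the equations for the two solutions and integrate in time. In $H^{s+2}$,

$$A\int_0^te\,\mathrm dt'=\mathcal D(t)-e(t)+\mathcal O\Big(\epsilon\int_0^t\|e\|_{s+3}\,\mathrm dt'\Big)=\mathcal O(h^\ell/\epsilon).$$

Let $f:=(1-\Pi)e=(f_\pi,f_{\mathbf u},0)$ and $Z(t):=\epsilon\int_0^tf\,\mathrm dt'$. By (2.3),

$$\|Z\|_{s+2}\le Ch^\ell. \tag{5.4}$$

iv) *The slow part of the error.* Let $y=(y_{\mathbf u},y_\eta):=(\mathbb Pe_{\mathbf u},e_\eta)$. Put $\mathbf U:=\mathbb P\mathbf u$ and $\mathbf V:=\mathbf U+(1-\mathbb P)\mathbf u^h$.

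The projector $\mathbb P$ annihilates $\pi\nabla\pi$. It also annihilates $\mathbf a\cdot\nabla\mathbf a=\nabla|\mathbf a|^2/2$ for every gradient field $\mathbf a$. Apply $\mathbb P$ to the velocity equation, subtract the equations for the two solutions, and integrate. Together with the entropy equation this gives, in $H^{s+1}$,

$$y(t)+\epsilon\int_0^t\mathcal Ly\,\mathrm dt'=-\epsilon\int_0^t\mathcal Kf\,\mathrm dt'+\mathcal O(\Theta), \tag{5.5}$$

where

$$\mathcal Ly:=\Big(\mathbb P\big[\mathbf u^h\cdot\nabla y_{\mathbf u}+y_{\mathbf u}\cdot\nabla\mathbf V+\alpha_2\,y_\eta\nabla\pi^h\big],\ \ \mathbf u^h\cdot\nabla y_\eta+y_{\mathbf u}\cdot\nabla\eta\Big),$$

$$\mathcal Kf:=\Big(\mathbb P\big[\mathbf U\cdot\nabla f_{\mathbf u}+f_{\mathbf u}\cdot\nabla\mathbf U+\alpha_2\,\eta\nabla f_\pi\big],\ \ f_{\mathbf u}\cdot\nabla\eta\Big).$$

The remainder in (5.5) consists of the jumps, which are bounded by (5.3), and of the terms with $g$. The latter contribute at most $C\epsilon^2\int_0^t\|e\|_{s+2}\,\mathrm dt'\le Ch^\ell$ by (5.2).

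The coefficients of $\mathcal K$ involve only $\mathbf U$ and $\eta$, whose time derivatives are $\mathcal O(\epsilon)$ by (5.1). One can thus integrate by parts in time, as is usual for fast singular limits [Sc]. By (5.4),

$$\epsilon\int_0^t\mathcal Kf\,\mathrm dt'=\mathcal K(t)Z(t)-\int_0^t(\partial_t\mathcal K)Z\,\mathrm dt'=\mathcal O(h^\ell)\quad\text{in }H^{s+1}.$$

The right-hand side $F$ of (5.5) therefore satisfies $\|F\|_{s+1}\le C\Theta$.

The function $\tilde y:=y-F=-\epsilon\int_0^t\mathcal Ly\,\mathrm dt'$ is Lipschitz in time, and its velocity component is divergence-free. It solves

$$\partial_t\tilde y+\epsilon\mathcal L\tilde y=-\epsilon\mathcal LF,\qquad\tilde y(0)=0.$$

In the $H^s$ scalar product with $\tilde y$ the projector $\mathbb P$ drops out. The only derivative of $\tilde y$ that occurs in $\mathcal L\tilde y$ is the transport term $\mathbf u^h\cdot\nabla\tilde y$. The standard energy estimate gives

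$$\frac{\mathrm d}{\mathrm dt}\|\tilde y\|_s^2\le C\epsilon\big(\|\tilde y\|_s^2+\Theta^2\big).$$

Gronwall's lemma on $[0,\tau/\epsilon]$ yields $\|y\|_s\le C\Theta$.

The last claim follows because $\nabla\times\mathbf u^j=\nabla\times\mathbb P\mathbf u^j$ and $\mathbf u^j$ is bounded in $C^{\ell+1}$. ∎

## 6. Constructing uniformly convergent schemes

In this section $J_m=f_m'$ are the Jacobians of the fluxes of a system of conservation laws. Let

$$\delta_mq:=q(\cdot+\tfrac h2e_m)-q(\cdot-\tfrac h2e_m),\qquad\mu_mq:=\tfrac12\big(q(\cdot+\tfrac h2e_m)+q(\cdot-\tfrac h2e_m)\big).$$

The symbol of $-\sum_m\delta_m^2$ is $\omega(\xi):=4\sum_m\sin^2(\xi_m/2)$.

### 6.1. Truly multi-dimensional schemes

**Example 6.1.** With $\mu:=\prod_m\mu_m$, $D_m:=\delta_m\prod_{i\ne m}\mu_i$ and a constant $\theta>0$, consider the conservative $3^d$-point scheme

$$q^{j+1}=q^j-\lambda\sum_mD_m\Big(\mu f_m(q^j)-\theta\,J_m(\mu q^j)\sum_iD_if_i(q^j)\Big). \tag{6.1}$$

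Let $c_*$ be the sound speed at rest. For $\theta=1/(2c_*)$ the scheme has first order, and for $d=2$ its acoustic linearization is the multi-dimensional scheme of [Ba] with forward Euler time stepping. For $\theta=\lambda/2$ it is a second order Lax–Wendroff scheme of the kind studied in [MR]. Related nonlinear schemes appear in [BCRT].

Denote the symbols of $D_m$ and $\mu$ by $\mathrm i\kappa_m$ and $\hat\mu$. Then

$$G=1-\mathrm i\lambda\hat\mu\,W-\lambda\theta\,W^2,\qquad W:=\sum_m\kappa_mJ_m(q).$$

The matrix $W$ is self-adjoint with respect to $H_0(q)$. Its eigenvalues $x$ satisfy $|x|\le c_q|\kappa|$, where $c_q$ is the largest wave speed at $q$. Thus $G^*H_0G\le H_0$ holds if

$$(1-\lambda\theta x^2)^2+\lambda^2\hat\mu^2x^2\le1,$$

which follows from $\lambda\hat\mu^2+\lambda\theta^2x^2\le2\theta$. Expanding $\prod_m(\cos^2\frac{\xi_m}2+\sin^2\frac{\xi_m}2)=1$ shows that $\hat\mu^2+|\kappa|^2/4\le1$. It therefore suffices that $\lambda\le2\theta$ and $2\lambda\theta c_q^2\le1$.

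For both choices of $\theta$ the scheme is hence stable whenever $\lambda c_*<1$. As $\mathcal E$ contains $W$ as a factor, $r=\infty$. By Corollary 4.3 the scheme converges uniformly in the Mach number, with first and second order respectively. ◁

**Example 6.2.** Take $\theta=\lambda/2$ and $\lambda c_*<1/2$, and add the dissipation $-\alpha(-\sum_m\delta_m^2)^kq^j$ to (6.1), where $0<\alpha(4d)^k\le1$. The eigenvalues of $G$ in Example 6.1 then have real part at least $1/2$. Subtracting $\alpha\omega^k\in[0,1]$ does not increase their modulus, so the scheme remains stable.

The matrix $\mathcal E$ is normal and equals $\alpha\omega^k/(\mathrm i\lambda)$ on $\ker W$. Hence $r=2k-1$. With second differences the scheme converges if and only if $h\ll\epsilon$. With fourth differences it has order $\ell=2$, and converges if and only if $h^3\ll\epsilon$. ◁

**Example 6.3.** Let $\ell$ be a multiple of $4$. Combine central differences of order $\ell$ with an explicit Runge–Kutta method of order $\ell$ whose stability function is the Taylor polynomial of degree $\ell$, e.g. the extrapolated Euler method. This polynomial has modulus at most $1$ on a segment of the imaginary axis around $0$. The scheme is thus stable for small $\lambda$ with $H=H_0$, and $r=\infty$ as in Example 6.1. Uniform convergence is therefore attainable at arbitrarily high order. ◁

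### 6.2. From acoustics to the Euler equations

Definition 2.4 involves moving states. The next result shows that an analysis at the state of rest is enough, provided that a viscosity of the size of the convective speed is added.

**Theorem 6.4.** *Let $\Phi$ be a scheme of order at least $1$ that does not involve $\nu$. Suppose that there is a smooth, periodic, Hermitian positive definite matrix $H_*(\xi)$ with*

$$G_*^*H_*G_*\le H_*,\qquad H_*(0)=H_0(q_*).$$

*Put $\nu:=(\epsilon^2+|q^j-q_*|^2)^{1/2}$. For a sufficiently large constant $\alpha$, the scheme*

$$q^{j+1}=\Phi(q^j)+\alpha\sum_m\delta_m\big((\mu_m\nu)\,\delta_m\Phi(q^j)\big)$$

*is stable, has order at least $1$, and has the same evolution matrix as $\Phi$. It is conservative if $\Phi$ is. If $\Phi$ is stationarity preserving, the new scheme converges uniformly in the Mach number.*

*Proof.* The added term is a flux difference of size $\mathcal O(h^2)$ that vanishes for $\nu=0$. Only stability therefore needs to be shown.

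Let $G(q,\xi)$ be the amplification matrix of $\Phi$, and put

$$H(q,\xi):=H_*(\xi)+H_0(q)-H_0(q_*),\qquad a:=H-G^*HG.$$

By consistency, $G=1-\mathrm i\lambda\sum_m\xi_mJ_m(q)+\mathcal O(|\xi|^2)$. Since $H(q,0)=H_0(q)$ symmetrizes all $J_m(q)$, both $a$ and $\nabla_\xi a$ vanish at $\xi=0$, for every $q$. Hence

$$|a(q,\xi)-a(q_*,\xi)|\le C|q-q_*|\,\omega(\xi).$$

As $a(q_*,\xi)\ge0$, it follows that $G^*HG\le(1+C_2|q-q_*|\,\omega)H$.

The new amplification matrix is $(1-\alpha\nu\omega)G$. Take $\alpha\ge C_2$ and the cone $\mathcal C:=\{\nu>|q-q_*|\}$, which contains all points $(w,(1+|w|^2)^{1/2})$. For small $z\in\mathcal C$,

$$(1-\alpha\nu\omega)^2\,G^*HG\le(1-\alpha\nu\omega)(1+\alpha\nu\omega)H\le H.\qquad∎$$

**Example 6.5.** A well-known low Mach number fix removes the velocity diffusion from the upwind scheme and keeps the pressure diffusion [De]. In the units of section 5 and with forward Euler time stepping, its linearization reads

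$$\hat\pi\mapsto(1-a)\hat\pi-\mathrm i\,\mathbf b\cdot\hat{\mathbf u},\qquad\hat{\mathbf u}\mapsto\hat{\mathbf u}-\mathrm i\,\mathbf b\,\hat\pi,\qquad\hat\eta\mapsto\hat\eta,$$

with $a=\lambda\omega/2$ and $b_m=\lambda\sin\xi_m$. It is stationarity preserving. Let $H_*$ be the matrix of the form

$$|\hat\pi|^2+|\hat{\mathbf u}|^2+|\hat\eta|^2+2\operatorname{Re}\big(\overline{\hat\pi}\;\mathrm i\,\mathbf b\cdot\hat{\mathbf u}\big).$$

A direct computation shows that one time step decreases this form by

$$\big(2a-3|\mathbf b|^2-(a-|\mathbf b|^2)^2\big)|\hat\pi|^2+\big|\,\mathrm i\,\mathbf b\cdot\hat{\mathbf u}+|\mathbf b|^2\hat\pi\,\big|^2 .$$

Let $\lambda\le1/(d+3)$. Then $|\mathbf b|<1$, so $H_*$ is positive definite. Moreover $|\mathbf b|^2\le\lambda^2\omega\le a$ and $\omega\le4d$, so the coefficient of $|\hat\pi|^2$ is at least $\lambda\omega(1-(d+3)\lambda)\ge0$. Theorem 6.4 therefore applies to every smooth, consistent scheme for the Euler equations with this linearization. ◁

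## 7. Conclusions and outlook

For stable explicit schemes with smooth coefficients, the behaviour of smooth flows at low Mach number is decided by the evolution matrix of linear acoustics. One number computed from this matrix determines in which part of the $(h,\epsilon)$-plane the nonlinear scheme converges. Stationarity preservation is exactly the case in which the Mach number imposes no restriction on the grid.

Both kinds of null vectors of the evolution matrix enter the nonlinear theory. The discrete stationary states provide the comparison function for slow flows. The discrete vorticity explains why errors in the acoustic waves do not accumulate in the vortical part of the flow.

The results do not assert that a nonlinear scheme has exact discrete stationary states near every stationary Euler flow, which is the property sought in [BCRT, ZTR]. They show that uniform accuracy on the convective time scale does not require it.

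The convergence proofs use smooth coefficients, so limiters and upwinding without a cut-off are covered only to the extent of the Remark in section 4.2. Density variations of order one lead to acoustic equations with variable coefficients and would require a different criterion. These cases remain open, as do the extensions to boundaries and to unstructured grids.
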